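\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\def\eps{\varepsilon}
\def\Ndb{\mathbb N}
\def\Rdb{\mathbb R}
\newcommand{\wsconv}{\overline{\rm conv}^*}
\newcommand{\sz}{\mathbf s}
\newcommand{\cz}{\mathbf c}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Szlenk and convex Szlenk indices]{The optimal comparison between the Szlenk index and the convex Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lancien, Proch\'azka and Raja proved that the ordinals $Sz(X)$ and $Cz(X)$ are equal for every separable Banach space $X$. We determine how far apart the functions $Sz(X,\eps)$ and $Cz(X,\eps)$ can be. We show that, for every ordinal $\alpha$, the iterate of order $\omega^\alpha$ of the Kuratowski measure of non-compactness is convexifiable with constant one, and that the two functions differ at most by a factor of order $\log(1/\eps)$. This factor is needed at every ordinal level. In particular, the two functions need not be equivalent, even for a space with an unconditional basis and Szlenk index $\omega$. For each countable $\alpha$, we compute up to constants the largest convex Szlenk function compatible with a given Szlenk function of a space of index $\omega^{\alpha+1}$.
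\end{abstract}

\maketitle

\section{Introduction}

This paper is about the quantitative relation between two ordinal indices, which we define first. Let $X$ be a real Banach space and $A$ a weak$^*$-compact subset of $X^*$. As in \cite{LPR}, the Kuratowski measure $\sigma(A)$ is the infimum of the $\eps>0$ for which finitely many closed balls of radius $\eps/2$ cover $A$. Put
$$[\sigma]'_\eps(A)=\{x^*\in A:\ \sigma(A\cap U)\ge\eps\ \text{for every weak$^*$-closed weak$^*$-neighborhood $U$ of }x^*\},$$
and, when $A$ is convex, $\langle\sigma\rangle'_\eps(A)=\wsconv[\sigma]'_\eps(A)$. Both operations are iterated transfinitely, with intersections at limit ordinals. The least ordinals $\gamma$ for which $[\sigma]^\gamma_\eps(A)$ and $\langle\sigma\rangle^\gamma_\eps(A)$ are empty are denoted by $Sz(A,\eps)$ and $Cz(A,\eps)$, with the value $\infty$ if there is no such ordinal. Their suprema over $\eps>0$ are the Szlenk index $Sz(A)$ and the convex Szlenk index $Cz(A)$. When $A=B_{X^*}$ we write $X$ in place of $A$. Using diameters instead of $\sigma$, as is traditional, only changes $\eps$ by a factor of at most $2$. To measure the indices of a non-empty set at the level $\omega^\alpha$, we let
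$$\sz_\alpha(A,\eps)=\sup\{n<\omega: [\sigma]^{\omega^\alpha\cdot n}_\eps(A)\ne\emptyset\},\qquad
\cz_\alpha(A,\eps)=\sup\{n<\omega: \langle\sigma\rangle^{\omega^\alpha\cdot n}_\eps(A)\ne\emptyset\}.$$
Thus $\sz_0=Sz-1$ and $\cz_0=Cz-1$ when these are finite.

Lancien, Proch\'azka and Raja \cite{LPR} proved that, for $X$ separable and $n$ finite, the iterated measure $\sigma^{\omega^n}$ increases at most by the factor $2\cdot8^n$ when a set is replaced by its weak$^*$-closed convex hull. Combining this with a theorem of H\'ajek and Schlumprecht \cite{HS}, they obtained $Cz(X)=Sz(X)$ for all separable $X$. Causey then computed the Szlenk index of an arbitrary weak$^*$-closed convex hull \cite{Chull} and extended \cite{HS} to arbitrary weak$^*$-compact sets \cite{Cdent}. Causey and Dilworth \cite[Proposition 4.1]{CD} showed that all the measures $\sigma^{\omega^\alpha}$ are convexifiable with a common constant.

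For renormings and for non-linear problems, one needs to know the indices as functions of $\eps$. Godefroy, Kalton and Lancien \cite{GKL}, who introduced $Cz$, showed that for separable spaces of index $\omega$ the function $Cz(X,\cdot)$ gives the best weak$^*$ uniform Kadets-Klee modulus at each scale, and is invariant up to equivalence under uniform homeomorphisms. For such spaces they proved \cite[Theorem 4.5]{GKL} that
\begin{equation}\label{GKL}
Cz(X,\eps)\le\sum_{k\ge0,\ 2^k\eps\le C}2^k\,Sz(X,2^k\eps/C)
\end{equation}
with a constant $C<10^6$. Their power type renorming theorem was extended to all ordinals in \cite{Cpower}. By (\ref{GKL}), the two functions have the same power type. This leaves open whether they are equivalent, that is, whether $Cz(X,\eps)\le Sz(X,\eps/C)$ for some $C$, and we know of no earlier answer. We will show that they need not be, and find the estimate that holds instead.

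On the positive side, we prove (Theorem \ref{main}) that $\sigma^{\omega^\alpha}(\wsconv A)=\sigma^{\omega^\alpha}(A)$ for every ordinal $\alpha$, in every dual space. Moreover (Corollaries \ref{integral} and \ref{log}),
\begin{equation}\label{int}
\cz_\alpha(\wsconv A,\delta)\le\frac1{\delta-\eps}\int_\eps^\infty\sz_\alpha(A,t)\,dt\qquad(0<\eps<\delta),
\end{equation}
and every Banach space satisfies the inequality between ordinals
\begin{equation}\label{logintro}
Cz(X,2\eps)\le Sz(X,\eps)\cdot\lceil2+\log(2/\eps)\rceil\qquad(0<\eps\le1).
\end{equation}

Our main results concern optimality. For every ordinal $\alpha$ we construct (Corollary \ref{example}) a Banach space $X$ such that, as $\eps\to0$,
$$\sz_\alpha(X,\eps)\asymp\eps^{-1}\log^2(1/\eps)\qquad\text{and}\qquad\cz_\alpha(X,\eps)\asymp\eps^{-1}\log^3(1/\eps).$$
So the logarithm in (\ref{logintro}) is of the right order at every level. For countable $\alpha$ we solve the extremal problem for each Szlenk function separately. Suppose that $\sz_\alpha(X,2^{-j})$ is equivalent to $2^j\phi_j$, where $(\phi_j)_{j\ge0}$ is non-decreasing. Then the largest possible value of $2^{-l}\cz_\alpha(X,2^{-l})$ is, up to equivalence,
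$$\sum_{j=0}^l\phi_j\quad\text{if }1\le\alpha<\omega_1,\qquad\qquad\sum_{j=0}^l(\phi_j-\phi_{j-1})\,h_{l-j}\quad\text{if }\alpha=0,$$
where $\phi_{-1}=0$ and $h_n$ is the harmonic mean of $\phi_0,\dots,\phi_n$ (Theorems \ref{omega}, \ref{first} and \ref{second}). For slowly growing $\phi$, the second expression improves on (\ref{GKL}).

Section \ref{measures} collects the facts we need on measures of non-compactness. In section \ref{envelopes} we control the slice derivation by the concave envelope of a rank function. This loses no constant, so the induction of section \ref{kuratowski} passes through limit ordinals, with no use of trees, separability or \cite{HS}. Section \ref{indexomega} contains the refined estimate for spaces of index $\omega$. The extremal spaces are built in sections \ref{trees} and \ref{optimal}.

\section{Sublinear measures of non-compactness and their iterates}\label{measures}

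From now on, topological terms in a dual space refer to the weak$^*$ topology. The material of this section comes, with small changes, from \cite[Sections 2 and 4]{LPR}.

\begin{Def}
A \emph{sublinear measure of non-compactness} on $X^*$ is a map $\eta$ from the compact subsets of $X^*$ to $[0,\infty)$ which vanishes on finite sets and satisfies
$$\eta(A\cup A')=\max\{\eta(A),\eta(A')\},\quad \eta(\lambda A)=|\lambda|\eta(A),\quad\eta(A+A')\le\eta(A)+\eta(A').$$
It is \emph{$1$-convexifiable} if $\eta(\wsconv A)=\eta(A)$ for every compact $A$.
\end{Def}

Such a map is monotone and translation invariant. The fragment derivation $[\eta]'_\eps$ and, on convex sets, the slice derivation $\langle\eta\rangle'_\eps$ are defined as they were for $\sigma$. The measure $\sigma$ is sublinear, and $\sigma(B_{X^*})\le2$. It is $1$-convexifiable because the convex hull of a finite set is norm compact.

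\begin{Lem}\label{basic}
Let $\eta$ be a sublinear measure of non-compactness, $A,A'$ compact sets, $\gamma$ an ordinal, $n\in\Ndb$ and $\eps,\eps'>0$.
\begin{itemize}
\item[(a)] $[\eta]'_\eps(A)=\emptyset$ if and only if $\eta(A)<\eps$.
\item[(b)] If $U$ is open and $A\cap U\subset A'$, then $[\eta]^\gamma_\eps(A)\cap U\subset[\eta]^\gamma_\eps(A')$.
\item[(c)] $[\eta]^\gamma_\eps(A\cup A')=[\eta]^\gamma_\eps(A)\cup[\eta]^\gamma_\eps(A')$.
\item[(d)] $\lambda[\eta]^\gamma_\eps(A)+A'\subset[\eta]^\gamma_{|\lambda|\eps}(\lambda A+A')$ for $\lambda\ne0$, with equality if $A'$ is a singleton.
\item[(e)] $[\eta]^n_{\eps+\eps'}(A+A')\subset\bigcup_{i+j=n}\big([\eta]^i_\eps(A)+[\eta]^j_{\eps'}(A')\big)$.
\item[(f)] If $A$ is convex, then $[\eta]^\gamma_{n\eps}(A)\subset[\eta]^{\gamma\cdot n}_\eps(A)$.
\end{itemize}
\end{Lem}

\begin{proof}
Assertion (a) follows from compactness, and (b), (c), (d) are immediate by induction on $\gamma$.

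By (c), it suffices to prove (e) for $n=1$. Let $U$ be a closed set disjoint from the right hand side. The compact set $A_1=A\cap(U-A')$ misses $[\eta]'_\eps(A)$, so $\eta(A_1)<\eps$ by (a). Likewise $A_1'=A'\cap(U-A)$ satisfies $\eta(A'_1)<\eps'$. As $(A+A')\cap U\subset A_1+A_1'$, we get $\eta((A+A')\cap U)<\eps+\eps'$, and (e) follows.

For (f), take $x^*\in[\eta]^\gamma_{n\eps}(A)$ and let $A_r=\frac rnx^*+(1-\frac rn)A$. For $r<n$ we have $A_r=\frac1nA+\big(\frac rnx^*+\frac{n-r-1}nA\big)$, so (d) gives $A_{r+1}\subset[\eta]^\gamma_\eps(A_r)$. Since $A_0=A$ and $A_n=\{x^*\}$, we are done.
\end{proof}

To lighten the notation, we write $\sigma_\alpha$ for the iterate $\sigma^{\omega^\alpha}$:
$$\sigma_\alpha(A)=\inf\{\eps>0:\ [\sigma]^{\omega^\alpha}_\eps(A)=\emptyset\}.$$
Then $\sigma_0=\sigma$ and $\sigma_\alpha$ decreases with $\alpha$. By compactness, $\sigma_\alpha=\inf_{\beta<\alpha}\sigma_\beta$ when $\alpha$ is a limit ordinal.

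\begin{Lem}\label{iterate}
Each $\sigma_\alpha$ is a sublinear measure of non-compactness. For $A$ compact, $0<\eps<\delta$ and $n\le\omega$,
\begin{equation}\label{sandwich}
[\sigma_\alpha]^n_\delta(A)\subset[\sigma]^{\omega^\alpha\cdot n}_\eps(A)\subset[\sigma_\alpha]^n_\eps(A).
\end{equation}
In particular, $\sigma_{\alpha+1}(A)=\inf\{\eps>0:[\sigma_\alpha]^\omega_\eps(A)=\emptyset\}$.
\end{Lem}

\begin{proof}
It is enough to check (\ref{sandwich}) for $n=1$. If a closed neighborhood $U$ of $x^*$ misses $[\sigma]^{\omega^\alpha}_\eps(A)$, then $[\sigma]^{\omega^\alpha}_\eps(A\cap U)=\emptyset$, so $\sigma_\alpha(A\cap U)\le\eps<\delta$. If $x^*\in[\sigma]^{\omega^\alpha}_\eps(A)$, then Lemma \ref{basic}(b) gives $\sigma_\alpha(A\cap U)\ge\eps$ for every closed neighborhood $U$ of $x^*$.

The rules for unions and multiples follow from Lemma \ref{basic}(c),(d). Subadditivity passes from $\sigma_\alpha$ to $\sigma_{\alpha+1}$ by Lemma \ref{basic}(e), and it is preserved under decreasing limits.
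\end{proof}

\section{Concave envelopes and the slice derivation}\label{envelopes}

Throughout this section $\eta$ is a $1$-convexifiable sublinear measure of non-compactness. We use derivations at varying scales, as in the definition of summable Szlenk index \cite{KOS}. Their link with $Cz$ goes back to \cite[Lemma 2.4]{GKL}, and their behavior under convex hulls is studied by other means in \cite{Csum}.

\begin{Def}
A finite sequence $(\eps_1,\dots,\eps_n)$ of positive numbers \emph{survives} on a non-empty compact set $A$ if
$$A(\eps_1,\dots,\eps_n):=[\eta]'_{\eps_n}\cdots[\eta]'_{\eps_1}(A)\ne\emptyset.$$
The empty sequence is allowed. Let $V_\eta(A,\eps)$ be the supremum of $\sum_p(\eps_p-\eps)$ over all surviving sequences whose terms are at least $\eps$.
\end{Def}

The terms of a surviving sequence are at most $\eta(A)$, and deleting or decreasing terms preserves survival. So $V_\eta(A,\eps)$ is finite if $[\eta]^\omega_\eps(A)=\emptyset$. The function produced next plays a role similar to that of a superenvelope in the entropy theory of Boyle and Downarowicz \cite{BD}.

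\begin{Prop}\label{potential}
Let $A$ be non-empty and compact with $[\eta]^\omega_\eps(A)=\emptyset$, and let $0<\kappa<\delta-\eps$. There is a concave upper semicontinuous function $v:\wsconv A\to[0,V_\eta(A,\eps)]$ such that
$$[\eta]'_\delta(\{v\ge s\})\subset\{v\ge s+\kappa\}\qquad\text{for all }s\in\Rdb.$$
\end{Prop}

\begin{proof}
Fix $\nu>0$ with $\eps+\kappa+2\nu<\delta$. Only finitely many sequences with terms in $\{\eps+k\nu:k=0,1,\dots\}$ survive on $A$. For $x^*\in A$, let $u(x^*)$ be the maximum of $\sum_p(\eps_p-\eps)$ over those for which $x^*\in A(\eps_1,\dots,\eps_n)$. Each set $\{u\ge s\}$ is a finite union of sets $A(\eps_1,\dots,\eps_n)$. Hence $u$ is upper semicontinuous and, by Lemma \ref{basic}(c),
\begin{equation}\label{u}
[\eta]'_{\eps+k\nu}(\{u\ge s\})\subset\{u\ge s+k\nu\}\qquad(s\in\Rdb,\ k=0,1,\dots).
\end{equation}
Let $H$ be the closed convex hull of $E=\{(x^*,t):x^*\in A,\ 0\le t\le u(x^*)\}$, and put $v(x^*)=\max\{t:(x^*,t)\in H\}$ for $x^*\in\wsconv A$. This function is concave and upper semicontinuous, and it has the required range.

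Suppose that $s\le v(y^*)<s+\kappa$. Separating $(y^*,s+\kappa)$ from $H$, we find a continuous affine function $a\ge v$ with $a(y^*)<s+\kappa$. The set $\{a\le s+\kappa\}$ is a closed neighborhood of $y^*$, and its intersection with $\{v\ge s\}$ lies in the compact set $S=\{a-v\le\kappa\}$. So it suffices to show that $\eta(S)<\delta$.

For $k\ge1$, consider the compact set $A_k=\{x^*\in A:a(x^*)-u(x^*)\le k\nu\}$. We claim that
\begin{equation}\label{Ak}
\eta(A_k)<\eps+(k+1)\nu.
\end{equation}
Otherwise there is a point $x^*\in[\eta]'_{\eps+(k+1)\nu}(A_k)$. Near $x^*$, the set $A_k$ is contained in $\{u\ge a(x^*)-k\nu-\nu/2\}$. Lemma \ref{basic}(b) and (\ref{u}) then give $u(x^*)\ge a(x^*)+\nu/2$, which is false.

Choose $m$ with $A_m=A$. Then $E$ is the union of the sets
$$E_k=\{(x^*,t)\in E:\ x^*\in A_k,\ a(x^*)-t\ge(k-1)\nu\},\qquad1\le k\le m.$$
We discard the indices for which $E_k$ is empty. For $z^*\in S$ we can write $(z^*,v(z^*))$ as a convex combination $\sum_k\lambda_k(z_k^*,t_k)$ with $(z_k^*,t_k)\in\wsconv E_k$. Then $z_k^*\in\wsconv A_k$ and
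$$\sum_k\lambda_k(k-1)\nu\le\sum_k\lambda_k(a(z_k^*)-t_k)=a(z^*)-v(z^*)\le\kappa.$$
Let $\Lambda$ be the compact set of probability vectors $\lambda$ with $\sum_k\lambda_k(k-1)\nu\le\kappa$. We have shown that the sets $S_\lambda=\sum_k\lambda_k\wsconv A_k$, $\lambda\in\Lambda$, cover $S$. By (\ref{Ak}) and the assumptions on $\eta$, each of them satisfies $\eta(S_\lambda)\le\eps+\kappa+2\nu$. For every $r>0$, a sufficiently fine finite net of $\Lambda$ provides a finite cover of $S$ by sets $S_\lambda+rB_{X^*}$. Letting $r\to0$, we obtain $\eta(S)\le\eps+\kappa+2\nu<\delta$.
\end{proof}

\begin{Cor}\label{count}
Let $A$ be non-empty and compact with $[\eta]^\omega_\eps(A)=\emptyset$, and let $\delta>\eps$. If $\langle\eta\rangle^n_\delta(\wsconv A)\ne\emptyset$, then $n(\delta-\eps)\le V_\eta(A,\eps)$.
\end{Cor}

\begin{proof}
The sets $\{v\ge s\}$ are compact and convex, so $\langle\eta\rangle^n_\delta(\wsconv A)\subset\{v\ge n\kappa\}$. Now let $\kappa\to\delta-\eps$.
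\end{proof}

The same function gives a short proof of the following localization, which takes the place of the last three statements of \cite[Section 4]{LPR}.

\begin{Prop}\label{local}
If $K$ is compact and convex and $0<\eps<\delta$, then $\langle\eta\rangle^\omega_\delta(K)\subset\wsconv[\eta]^\omega_\eps(K)$.
\end{Prop}

\begin{proof}
Let $y^*\in K\setminus\wsconv[\eta]^\omega_\eps(K)$. There is a continuous affine function $f$, negative on $[\eta]^\omega_\eps(K)$, with $f(y^*)>0$ and $f\le1$ on $K$. The convex set $A=K\cap\{f\ge0\}$ satisfies $[\eta]^\omega_\eps(A)=\emptyset$. Take $\kappa$ and $v$ for $A$ as in Proposition \ref{potential}, and put
$$K_n=(K\cap\{f\le0\})\cup\{x^*\in A:\ v(x^*)\ge n\kappa f(x^*)\}.$$
Both pieces are compact, convex and contain $K\cap\{f=0\}$, and every segment from one piece to the other meets $\{f=0\}$. So $K_n$ is compact and convex. Also $K_0=K$.

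Let $x^*\in[\eta]'_\delta(K_n)$ with $f(x^*)>0$. If $s<n\kappa f(x^*)$, then near $x^*$ the set $K_n$ is contained in $\{v\ge s\}$, so $v(x^*)\ge s+\kappa$. Therefore $v(x^*)\ge n\kappa f(x^*)+\kappa\ge(n+1)\kappa f(x^*)$. This proves that $\langle\eta\rangle'_\delta(K_n)\subset K_{n+1}$. Hence $\langle\eta\rangle^n_\delta(K)\subset K_n$ for all $n$, and $y^*\notin K_n$ when $n$ is large.
\end{proof}

\section{Application to the iterates of the Kuratowski measure}\label{kuratowski}

We can now run the induction through all the ordinals.

\begin{Thm}\label{main}
Let $X$ be a Banach space and $\alpha$ an ordinal.
\begin{itemize}
\item[(i)] $\sigma_\alpha(\wsconv A)=\sigma_\alpha(A)$ for every compact $A\subset X^*$.
\item[(ii)] $\langle\sigma\rangle^{\omega^\alpha}_\delta(K)\subset\wsconv[\sigma]^{\omega^\alpha}_\eps(K)$ for every compact convex $K\subset X^*$ and $0<\eps<\delta$.
\end{itemize}
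\end{Thm}

\begin{proof}
Both assertions hold for $\alpha=0$. Assume them for $\alpha$, so that section \ref{envelopes} applies to $\eta=\sigma_\alpha$. If $\sigma_{\alpha+1}(A)<\eps<\delta$, then $[\sigma_\alpha]^\omega_\eps(A)=\emptyset$, and Corollary \ref{count} gives $[\sigma_\alpha]^\omega_\delta(\wsconv A)=\emptyset$. This proves (i) for $\alpha+1$. Next, iterating (ii) and using (\ref{sandwich}), we get
\begin{equation}\label{slices}
\langle\sigma\rangle^{\omega^\alpha\cdot n}_\delta(K)\subset\langle\sigma_\alpha\rangle^n_{\delta'}(K)\qquad(0<\delta'<\delta,\ n\le\omega).
\end{equation}
With $\eps<\eps'<\delta'<\delta$, Proposition \ref{local} and (\ref{sandwich}) now yield
$$\langle\sigma\rangle^{\omega^{\alpha+1}}_\delta(K)\subset\langle\sigma_\alpha\rangle^\omega_{\delta'}(K)\subset\wsconv[\sigma_\alpha]^\omega_{\eps'}(K)\subset\wsconv[\sigma]^{\omega^{\alpha+1}}_\eps(K).$$

Let $\alpha$ be a limit ordinal, and assume both assertions below $\alpha$. Then (i) follows from $\sigma_\alpha=\inf_{\beta<\alpha}\sigma_\beta$. The compact sets $F_\beta=[\sigma]^{\omega^\beta}_\eps(K)$, $\beta<\alpha$, decrease, so an open set containing their intersection contains one of them. By the Hahn-Banach theorem, $\bigcap_\beta\wsconv F_\beta=\wsconv\bigcap_\beta F_\beta$. This gives (ii).
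\end{proof}

\begin{Cor}\label{integral}
Inequality (\ref{int}) holds for every non-empty compact $A\subset X^*$ and every ordinal $\alpha$. In particular, $Sz(A,\eps)\le\omega^\alpha$ implies $Cz(\wsconv A,\delta)\le\omega^\alpha$ for all $\delta>\eps$.
\end{Cor}

\begin{proof}
We may assume that the integral is finite. Let $\eps<\eps'<\delta'<\delta$. Since $\sz_\alpha(A,t)$ is non-increasing in $t$, it is finite for $t>\eps$, and so $[\sigma_\alpha]^\omega_{\eps'}(A)=\emptyset$. By (\ref{sandwich}), a sequence $(\eps_p)$ which survives on $A$ for $\sigma_\alpha$ has at most $\sz_\alpha(A,t)$ terms larger than $t$. If its terms are at least $\eps'$, then
$$\sum_p(\eps_p-\eps')=\int_{\eps'}^\infty\#\{p:\eps_p>t\}\,dt\le\int_\eps^\infty\sz_\alpha(A,t)\,dt.$$
By (\ref{slices}) and Corollary \ref{count}, the last integral is at least $(\delta'-\eps')\,\cz_\alpha(\wsconv A,\delta)$. Let $\eps'\to\eps$ and $\delta'\to\delta$.
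\end{proof}

\begin{Cor}\label{log}
Let $K\subset B_{X^*}$ be non-empty, compact and convex, and let $0<\eps\le1$. For every ordinal $\alpha$,
$$\cz_\alpha(K,2\eps)\le(1+\log(2/\eps))\,\sz_\alpha(K,\eps).$$
Moreover $Cz(K,2\eps)\le Sz(K,\eps)\cdot\lceil2+\log(2/\eps)\rceil$ and $Cz(K)=Sz(K)$.
\end{Cor}

\begin{proof}
By Lemma \ref{basic}(f), $\sz_\alpha(K,t)\le\sz_\alpha(K,\eps)/n$ for $t\ge n\eps$. Also $\sz_\alpha(K,t)=0$ for $t>2$. So the integral in (\ref{int}) is at most $\eps\,\sz_\alpha(K,\eps)\sum_{n\le2/\eps}1/n$, and the first inequality follows.

If $Sz(K,\eps)$ is $1$ or $\infty$, then $Cz(K,2\eps)\le Sz(K,\eps)$. Otherwise $Sz(K,\eps)$ is a successor ordinal larger than $1$, and we can choose $\alpha$ so that $s=\sz_\alpha(K,\eps)$ is finite and non-zero. With $m=\lceil2+\log(2/\eps)\rceil$, the first inequality gives $Cz(K,2\eps)\le\omega^\alpha\cdot sm$. This ordinal is at most $Sz(K,\eps)\cdot m$. By Lemma \ref{basic}(f) it is also at most $Sz(K,\eps/m)$, whence $Cz(K)=Sz(K)$.
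\end{proof}

\section{Spaces with Szlenk index $\omega$}\label{indexomega}

For a dual unit ball and $\alpha=0$, inequality (\ref{int}) can be improved. The correct bound is the value of a linear program, which we estimate first.

\begin{Def}
A \emph{weight} is a non-decreasing sequence $\phi=(\phi_j)_{j\ge0}$ in $[1,\infty)$. It is \emph{submultiplicative} if $\phi_0=1$ and $\phi_{j+k}\le\phi_j\phi_k$ for all $j,k$. With $\phi_{-1}=0$, we put
$$h_n=(n+1)\Big(\sum_{j=0}^n\frac1{\phi_j}\Big)^{-1},\qquad\phi^\sharp_l=\sum_{j=0}^l(\phi_j-\phi_{j-1})\,h_{l-j}.$$
We denote by $\W_\phi$ the set of non-negative sequences $(w_j)_{j\ge0}$ such that
\begin{equation}\label{W}
\sum_{j=i}^k\frac{w_j}{\phi_{j-i}}\le\phi_k\qquad\text{whenever }0\le i\le k.
\end{equation}
\end{Def}

\begin{Lem}\label{LP}
Let $\phi$ be a weight and $l\ge0$. Every $w\in\W_\phi$ satisfies $\sum_{j\le l}w_j\le8\phi^\sharp_l$. Some $w\in\W_\phi$ supported in $[0,l]$ satisfies $\sum_jw_j=\phi^\sharp_l$.
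\end{Lem}

\begin{proof}
Let $w\in\W_\phi$, and set $w_j=0$ for $j<0$. As $\phi$ is non-decreasing, (\ref{W}) remains true for $i<0$. Let $0\le a\le b$ and $n=b-a$. Summing (\ref{W}) with $k=b$ over $a-n\le i\le b$ gives
$$\Big(\sum_{j=a}^bw_j\Big)\Big(\sum_{d=0}^n\frac1{\phi_d}\Big)\le(2n+1)\phi_b,\qquad\text{so}\qquad\sum_{j=a}^bw_j\le2\phi_bh_{b-a}.$$
Partition $[0,l]$ into the non-empty intervals $J_r=\{j\le l:2^r\le\phi_j<2^{r+1}\}$, and let $a_r=\min J_r$. Since $h$ is non-decreasing, $\sum_{j\le l}w_j\le\sum_r2^{r+2}h_{l-a_r}$. On the other hand, $\phi^\sharp_l=\int_0^{\phi_l}h_{l-k(s)}\,ds$, where $k(s)=\min\{k:\phi_k\ge s\}$. For $s\in(2^{r-1},2^r]$ we have $k(s)\le a_r$. Thus $\phi^\sharp_l\ge\sum_r2^{r-1}h_{l-a_r}$, and the first assertion is proved.

For the second, take
$$w=\sum_{m=0}^l(\phi_m-\phi_{m-1})\Big(\sum_{d=0}^{l-m}\frac1{\phi_d}\Big)^{-1}1_{[m,l]}.$$
The term of index $m$ contributes at most $\phi_m-\phi_{m-1}$ to the left hand side of (\ref{W}), and nothing if $m>k$. So $w\in\W_\phi$, and its sum is $\phi^\sharp_l$.
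\end{proof}

The next lemma is the argument behind the submultiplicativity of the Szlenk index \cite{L}.

\begin{Lem}\label{submult}
If $d=Sz(X,\theta)$ is finite, then $[\sigma]^d_{\theta\delta}(A)\subset[\sigma]'_\delta(A)$ for every compact $A\subset X^*$ and every $\delta>0$.
\end{Lem}

\begin{proof}
Near a point outside $[\sigma]'_\delta(A)$, the set $A$ is contained in a finite union of closed balls of radius $\delta$. Each of these balls is emptied by $[\sigma]^d_{\theta\delta}$. Apply Lemma \ref{basic}(b),(c).
\end{proof}

We now average several copies of a derivation and regroup their steps. Averaging arguments of this kind are familiar from the study of asymptotic $\ell_1$ structures; compare \cite{KOS} and \cite{Sari}.

\begin{Thm}\label{omega}
Let $X$ be a Banach space and $\phi$ a weight such that $Sz(X,2^{-j})\le2^j\phi_j$ for all $j\ge0$. Then
$$\cz_0(X,2^{1-l})\le32\cdot2^l\phi^\sharp_l\qquad\text{for all }l\ge0.$$
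\end{Thm}

\begin{proof}
By Corollary \ref{count}, it suffices to show that $\sum_p\eps_p\le32\phi^\sharp_l$ whenever $(\eps_1,\dots,\eps_n)$ survives on $B_{X^*}$ for $\sigma$ and has its terms in $[2^{-l},2]$. Choose $j_p\in\{0,\dots,l\}$ with $2^{-j_p}\le\eps_p\le2^{1-j_p}$, and let $n_j=\#\{p:j_p=j\}$. The sets $K_0=B_{X^*}$ and $K_p=[\sigma]'_{2^{-j_p}}(K_{p-1})$ are non-empty.

Fix $0\le i\le k$ and put $m=2^{k-i}$. Let $A_p=\frac1m(K_p+\dots+K_p)$, with $m$ summands. These sets decrease, and $A_0=B_{X^*}$. Applying Lemma \ref{basic}(d) to one summand at a time, we get
$$A_p\subset[\sigma]^m_{2^{-j_p}/m}(A_{p-1}).$$
Suppose that $j=j_p$ lies in $[i,k]$. Then $2^{-j}/m=2^{i-j}2^{-k}$ and $Sz(X,2^{i-j})\le2^{j-i}\phi_{j-i}$. By Lemma \ref{submult}, $A_p\subset[\sigma]^{m_j}_{2^{-k}}(A_{p-1})$ with $m_j=\lfloor2^{k-j}/\phi_{j-i}\rfloor$. Since $A_n\ne\emptyset$, we obtain $\sum_{j=i}^kn_jm_j\le2^k\phi_k$. Since $K_n\ne\emptyset$, we also have $\sum_{j=i}^kn_j\le2^k\phi_k$. Adding these two inequalities gives
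$$\sum_{j=i}^k\frac{2^{-j}n_j}{\phi_{j-i}}\le2\phi_k.$$
So $w_j=2^{-j-1}n_j$ defines an element of $\W_\phi$. By Lemma \ref{LP}, $\sum_p\eps_p\le4\sum_jw_j\le32\phi^\sharp_l$.
\end{proof}

\begin{Remark}\label{allweights}
Weights describe all Szlenk functions of spaces with $Sz(X)=\omega^{\alpha+1}$. Indeed, $\psi_j=2^{-j}\sz_\alpha(X,2^{-j})$ is then finite and eventually positive, and it is non-decreasing by Lemma \ref{basic}(f). So it eventually coincides with a multiple of a weight. If $\alpha=0$, then $\psi_0\ge1$ and Lemma \ref{submult} gives $\psi_{j+k}\le4\psi_j\psi_k$. In that case $(1,4\psi_1,4\psi_2,\dots)$ is a submultiplicative weight.
\end{Remark}

\section{Dual balls built on a tree}\label{trees}

This section sets up the common framework of our two constructions. Fix an ordinal $\alpha$. Let $T$ be the set of non-empty finite sequences in $\{0,1,\dots\}\times\Ndb\times[0,\omega^\alpha)$, ordered by extension. We write $|t|$ for the length of $t$, $t|p$ for its initial part of length $p$, and $e_t$ for the indicator function of $\{t\}$. A \emph{segment} is a set $\{t|p:p_0\le p\le|t|\}$. A subset of $T$ is \emph{initial} if it contains the predecessors of its elements.

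If the last term of $t$ is $(j,m,\gamma)$, we put $j(t)=j$ and $m(t)=m$, and we let $L_t$ be a copy of the ordinal interval $[1,\omega^\gamma]$. Let $B_t$ be the unit ball of $C(L_t)^*$, and give $P=\prod_{t\in T}B_t$ the product topology. For $y\in P$, let $|y|\in[0,1]^T$ be the function $t\mapsto\|y_t\|$. For $S\subset T$, let $P_S$ be the set of elements of $P$ supported in $S$. We identify $B_t$ with $P_{\{t\}}$.

Let $Q$ be a closed, convex, symmetric subset of $P$ which contains every $B_t$. We define $X_Q$ as the completion of the algebraic direct sum of the spaces $C(L_t)$ under the norm $\|x\|=\sup_{y\in Q}\sum_t\langle y_t,x_t\rangle$. By the bipolar theorem, $B_{X_Q^*}=Q$, and the weak$^*$ topology of $Q$ is the product topology. The dual norm satisfies
$$\sup_t\|y_t\|\le\|y\|\le\sum_t\|y_t\|.$$
If $\alpha$ is countable, then $X_Q$ is separable. If $\alpha=0$, each $L_t$ is a point and $X_Q$ is a sequence space. In $X_Q^*$ we have
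\begin{equation}\label{PS}
\sigma_\alpha(P_S)=0\qquad\text{for every finite }S\subset T.
\end{equation}
Indeed, $B_t$ is the closed convex hull of $\{\pm\delta_\xi:\xi\in L_t\}$, whose Cantor-Bendixson derivative of order $\omega^\alpha$ is empty. Since $[\sigma]'_\eps$ removes isolated points, Theorem \ref{main} gives $\sigma_\alpha(B_t)=0$. Then (\ref{PS}) follows by subadditivity.

All our lower estimates come from the next lemma.

\begin{Lem}\label{lower}
Let $j_1,\dots,j_n\in\{0,\dots,l\}$. For $q\le n$, let $T_q$ be the set of $t$ of length $q$ such that $j(t|p)=j_p$ and $m(t|p)\ge n$ for all $p\le q$. Assume that $y\in Q$ whenever $|y|=\sum_{p=1}^n2^{-j_p}e_{t|p}$ for some $t\in T_n$. Then
$$\sz_\alpha(X_Q,2^{-l})\ge n\qquad\text{and}\qquad\cz_\alpha(X_Q,2^{-l})\ge\sum_{p=1}^n2^{l-j_p}.$$
\end{Lem}

\begin{proof}
Let $A_q$ be the closure of the set of vectors $\sum_{p\le q}2^{-j_p}\delta_{\xi_p}$, where $t\in T_q$ and $\xi_p\in L_{t|p}$. Thus $A_0=\{0\}$ and $A_n\subset Q$. Let $z$ be one of the vectors defining $A_{q-1}$, associated with $t$ (the empty sequence if $q=1$). Let $Z$ consist of $0$ and the Dirac masses of all $L_{t'}$, where $t'\in T_q$ extends $t$.

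The set $Z$ is the one-point compactification of a disjoint union in which each $[1,\omega^\gamma]$, $\gamma<\omega^\alpha$, occurs infinitely often. So $0$ lies in its Cantor-Bendixson derivative of order $\omega^\alpha$. Since $Z$ is $1$-separated in norm, $[\sigma]'_1$ acts on its closed subsets as the Cantor-Bendixson derivation. As $z+2^{-j_q}Z\subset A_q$, it follows that
$$A_{q-1}\subset[\sigma]^{\omega^\alpha}_{2^{-j_q}}(A_q).$$
This gives the first estimate. If $A_q$ is contained in a compact convex set $K$, then Lemma \ref{basic}(f) shows that $A_{q-1}\subset\langle\sigma\rangle^{\omega^\alpha\cdot2^{l-j_q}}_{2^{-l}}(K)$, and the latter set is again convex. Starting from $K=Q$, we obtain the second estimate.
\end{proof}

For the upper estimates we use rank functions.

\begin{Lem}\label{rank}
Let $K$ be compact and $\rho:K\to\{0,\dots,n\}$ lower semicontinuous. Assume that each $y\in K$ has a closed neighborhood $U$ with $\sigma_\alpha(U\cap\{\rho\le\rho(y)\})<\eps$. Then $[\sigma_\alpha]^{n+1}_\eps(K)=\emptyset$.
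\end{Lem}

\begin{proof}
The assumption gives $[\sigma_\alpha]'_\eps(\{\rho\le k\})\subset\{\rho\le k-1\}$ for all $k$.
\end{proof}

\section{Optimality of the estimates}\label{optimal}

Here is our first construction. For $\alpha=0$ it matches Theorem \ref{omega}.

\begin{Thm}\label{first}
Let $\alpha$ be an ordinal and $\phi$ a submultiplicative weight. There is a Banach space $X$ such that, for all $l\ge0$,
\begin{equation}\label{szbounds}
\sz_\alpha(X,2^{-l})\ge2^l\phi_l,\qquad\sz_\alpha(X,2^{6-l})\le6\cdot2^l\phi_l,
\end{equation}
and $\cz_\alpha(X,2^{-l})\ge2^l\phi^\sharp_l$. The space $X$ is separable if $\alpha$ is countable, and has a $1$-unconditional basis if $\alpha=0$.
\end{Thm}

The dual ball will contain vectors supported on segments, along which steps of all sizes $2^{-j}$ are evenly interlaced. The slice derivation can split every large step into small ones. To do the same, the fragment derivation has to spread its mass over several branches, and these never meet again. This monotonicity is the key to Proposition \ref{layers} below. We need some preparation, for which $\phi$ is fixed.

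\begin{Def}
A sequence $(j_1,\dots,j_n)$ of non-negative integers is \emph{admissible} if there are $w\in\W_\phi$ and \emph{times} $0\le\tau_1\le\dots\le\tau_n\le1$ such that
\begin{equation}\label{adm}
\#\{p:\ j_p=j,\ \tau_p\in J\}\le1+2^jw_j|J|
\end{equation}
for every $j\ge0$ and every compact interval $J$, whose length is denoted by $|J|$.
\end{Def}

Admissibility is stable under rescaling, in the following sense.

\begin{Lem}\label{shift}
Let $(j_p)$ be admissible, with times $(\tau_p)$, and let $l\ge0$. If $j_p\ge l$ for $a\le p\le b$ and $\tau_b-\tau_a\le(2^l\phi_l)^{-1}$, then $(j_p-l)_{a\le p\le b}$ is admissible.
\end{Lem}

\begin{proof}
The times $2^l\phi_l(\tau_p-\tau_a)$ and the sequence $w'_j=w_{j+l}/\phi_l$ satisfy (\ref{adm}). Moreover $\sum_{j=i}^kw'_j/\phi_{j-i}\le\phi_{k+l}/\phi_l\le\phi_k$, so $w'\in\W_\phi$.
\end{proof}

Define $g(s)=1/\phi_d$ for $2^{-d-1}<s\le2^{-d}$, $d=0,1,\dots$, and $g(s)=0$ for $s>1$. Let $G(s)=\int_0^sg$. The function $g$ is non-decreasing on $(0,1]$ and equals $1$ on $(\frac12,1]$. So $G$ is convex on $[0,1]$ and $G(1)\ge\frac12$. Submultiplicativity gives $g(2^ls)\le\phi_lg(s)$, and therefore
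\begin{equation}\label{G}
G(2^ls)\le2^l\phi_l\,G(s)\qquad(s\ge0).
\end{equation}

\begin{Lem}\label{monotone}
If $(j_1,\dots,j_n)$ is admissible and $\nu_1\ge\dots\ge\nu_n>0$, then for every $l\ge0$,
$$\sum_{p:\,j_p\le l}2^{-j_p}g(2^{-j_p}\nu_p)\le5\phi_l.$$
\end{Lem}

\begin{proof}
Let $\Pi_0=\{p:\nu_p\le1\}$ and $\Pi_i=\{p:2^{i-1}<\nu_p\le2^i\}$ for $i\ge1$. For each non-empty $\Pi_i$, let $J_i$ be the smallest interval containing the corresponding times. The sets $\Pi_i$ are disjoint intervals of integers, so $\sum_i|J_i|\le1$. For $p\in\Pi_i$, the number $g(2^{-j_p}\nu_p)$ vanishes if $j_p<i$, and is at most $1/\phi_{j_p-i}$ otherwise. By (\ref{adm}) and (\ref{W}), our sum is at most
$$\sum_i\sum_{j=i}^l\frac{2^{-j}+w_j|J_i|}{\phi_{j-i}}\le4+\phi_l\sum_i|J_i|\le5\phi_l.$$
\end{proof}

We now define two sets of functions in $[0,1]^T$. The convex set $D_1$ consists of the finitely supported $x$ with $\sum_tG(x(t))\le1$. The set $D_2$ consists of the functions
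$$b=\sum_{t\in\beta}2^{k-j(t)}e_t,$$
where $\beta$ is a segment, $k\ge0$ is an integer, and the sequence $(j(t)-k)_{t\in\beta}$, listed in the order of $T$, is admissible. Let $D$ be the pointwise closure of the set of non-negative functions dominated by an element of ${\rm conv}(D_1\cup D_2)$. It is compact and convex, it contains every $e_t$, and $0\le z\le z'\in D$ implies $z\in D$. Its gauge $\|\cdot\|_D$ on non-negative functions is monotone and sublinear, and lies between the supremum norm and the $\ell_1$ norm. Since $G(1)\ge\frac12$, every finitely supported $z\ge0$ satisfies
\begin{equation}\label{modular}
\sum_tG(z(t))<\tfrac12\ \Longrightarrow\ \|z\|_D\le1.
\end{equation}

By a family of \emph{layers} we mean sets $I_r=S_r\setminus S_{r-1}$, $1\le r\le n$, where $\emptyset=S_0\subset S_1\subset\dots\subset S_n$ are finite initial subsets of $T$.

\begin{Prop}\label{layers}
Let $l\ge0$ and $N=2^l\phi_l$, and let $I_1,\dots,I_n$ be layers with $n\ge6N$. For every $f\in D$ there is $r$ such that $\|f1_{I_r}\|_D\le21\cdot2^{-l}$.
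\end{Prop}

\begin{proof}
Only finitely many coordinates are involved. By continuity and monotonicity, we may assume that $f=x+z$, where $x\in D_1$ and $z=\sum_q\lambda_qb_q$ is a finite sum with $b_q\in D_2$, $\lambda_q>0$ and $\sum_q\lambda_q\le1$. Write $b_q=b_q'+b_q''$, where $b'_q$ keeps the values larger than $2^{-l}$. Let $z=z'+z''$ be the corresponding decomposition. We treat $x$, $z''$ and $z'$ in turn. For $x$, (\ref{G}) gives
\begin{equation}\label{est1}
\sum_tG(2^lx(t))\le N.
\end{equation}

\emph{The small values.} Let $\beta_q$ be the support of $b_q$, and take $w$ and times witnessing the admissibility of its sequence. By (\ref{W}), $w_j\le\phi_j$. So the support of $b_q'$ has at most $\sum_{j<l}(1+2^jw_j)\le2N$ points. Remove these points from $\beta_q\cap S_n$. Partition $[0,1]$ into $\lceil N\rceil$ intervals of length at most $1/N$, and cut what remains of $\beta_q\cap S_n$ wherever the time passes to another interval or the layer changes. Both the time and the index of the layer are non-decreasing along $\beta_q$. We thus obtain at most $3N+n$ segments, each contained in one layer. By Lemma \ref{shift}, the restriction of $b_q$ to each of them belongs to $2^{-l}D_2$. Summing over these segments and averaging over $q$, we get
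\begin{equation}\label{est2}
\sum_{r=1}^n\|z''1_{I_r}\|_D\le(3N+n)2^{-l}.
\end{equation}

\emph{The large values.} Number the $b_q$ so that the length of the first node of $\beta_q$ is non-decreasing in $q$. Let $z_q=\sum_{i\le q}\lambda_ib_i$, with $z_0=0$. If $i<q$, then $\beta_i\cap\beta_q$ is an initial part of $\beta_q$, possibly empty, and $b_i/b_q$ is constant on it. Consequently,
\begin{equation}\label{decrease}
z_{q-1}/b_q\ \text{ is non-increasing along }\beta_q.
\end{equation}
Put $\theta=2^{4-l}$. For $t\in T$, let $E_t$ be the union of the intervals $(z_{q-1}(t)/\theta,\,z_q(t)/\theta]$ over those $q$ for which $b_q(t)>2^{-l}$. The set $E_t$ has measure $z'(t)/\theta$, and its complement in $(0,z(t)/\theta]$ has measure $z''(t)/\theta$. Let $\mu(t)=\int_{E_t}g$. A change of variable gives
$$\sum_t\mu(t)=\frac1\theta\sum_q\int_0^{\lambda_q}\sum_{t:\,b_q(t)>2^{-l}}b_q(t)\,g\Big(\frac{z_{q-1}(t)+sb_q(t)}\theta\Big)\,ds.$$
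By (\ref{decrease}), Lemma \ref{monotone} applies to the innermost sum, with $\nu=(z_{q-1}/b_q+s)/\theta$. Hence
\begin{equation}\label{est3}
\sum_t\mu(t)\le\frac{5\phi_l}\theta=\frac{5N}{16}.
\end{equation}

\emph{Choice of the layer.} Consider the three conditions
$$\sum_{t\in I_r}G(2^lx(t))<\frac12,\qquad\|z''1_{I_r}\|_D\le\frac\theta4,\qquad\sum_{t\in I_r}\mu(t)<\frac14.$$
By (\ref{est1}), (\ref{est2}) and (\ref{est3}), they fail for at most $2N$, $(3N+n)/4$ and $5N/4$ values of $r$, respectively. The total is $4N+n/4<n$, so some $r$ satisfies all three.

Let $t\in I_r$. Then $z''(t)/\theta\le\frac14$. If we had $z(t)>\theta$, the set $E_t\cap(\frac12,1]$ would have measure at least $\frac14$, and so $\mu(t)\ge\frac14$, which is excluded. Thus $E_t\subset(0,1]$. As $g$ is non-decreasing there, $G(z'(t)/\theta)\le\mu(t)$. Now (\ref{modular}) gives $\|z'1_{I_r}\|_D\le\theta$, and also $\|x1_{I_r}\|_D\le2^{-l}$. Altogether, $\|f1_{I_r}\|_D\le2^{-l}+\theta/4+\theta=21\cdot2^{-l}$.
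\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $Q=\{y\in P:|y|\in D\}$. This set is convex and symmetric, and contains every $B_t$. It is closed: if a net $(y_i)$ in $Q$ converges to $y$, then $|y|$ is dominated by every cluster point of $(|y_i|)$. Let $X=X_Q$. The norm of $y\in Q$ is $\|\,|y|\,\|_D$. In particular, the unit vectors form a $1$-unconditional basis of $X$ when $\alpha=0$.

Let $w\in\W_\phi$ be supported in $[0,l]$. For each $j$ with $w_j>0$, place a term equal to $j$ at each of the times $i/(2^jw_j)$, $0\le i\le\lfloor2^jw_j\rfloor$. Listing all these terms by increasing time, we obtain an admissible sequence in which $j$ occurs at least $2^jw_j$ times. By Lemma \ref{lower},
$$\sz_\alpha(X,2^{-l})\ge\sum_j2^jw_j\qquad\text{and}\qquad\cz_\alpha(X,2^{-l})\ge2^l\sum_jw_j.$$
The two lower estimates follow by taking first $w=\phi_l1_{\{l\}}$ and then the sequence given by Lemma \ref{LP}.

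For $y\in Q$, let $\rho(y)$ be the largest $n\ge0$ for which there are layers $I_1,\dots,I_n$ with $\|y1_{I_r}\|>21\cdot2^{-l}$ for all $r$. By Proposition \ref{layers}, $\rho<6\cdot2^l\phi_l$. Fix $y$ and such layers with $n=\rho(y)$, and let $S_n$ be their union. The strict inequalities persist on $Q\cap U$ for some closed neighborhood $U$ of $y$. Hence $\rho$ is lower semicontinuous. If $y'\in Q\cap U$ and $\rho(y')\le n$, then $\|y'1_{S\setminus S_n}\|\le21\cdot2^{-l}$ for every finite initial $S\supset S_n$. Passing to the limit in $S$, we find
$$U\cap\{\rho\le n\}\subset P_{S_n}+21\cdot2^{-l}Q.$$
By (\ref{PS}), the $\sigma_\alpha$-measure of this set is at most $42\cdot2^{-l}<2^{6-l}$. Lemma \ref{rank} and (\ref{sandwich}) give the upper estimate in (\ref{szbounds}).
\end{proof}

We can now answer the question of equivalence.

\begin{Cor}\label{example}
For every ordinal $\alpha$ and every $p>1$ there is a Banach space $X$ with $Sz(X)=\omega^{\alpha+1}$ such that, as $\eps\to0$,
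$$\sz_\alpha(X,\eps)\asymp\eps^{-1}\log^p(1/\eps)\qquad\text{and}\qquad\cz_\alpha(X,\eps)\asymp\eps^{-1}\log^{p+1}(1/\eps).$$
In particular, there is no constant $C$ such that $Cz(X,\eps)\le Sz(X,\eps/C)$ for all $\eps>0$.
\end{Cor}

\begin{proof}
The weight $\phi_j=(j+1)^p$ is submultiplicative. For any weight with $\sum_j1/\phi_j<\infty$ we have $h_n\asymp n+1$, and summation by parts gives $\phi^\sharp_l\asymp\sum_{j\le l}\phi_j$. Apply Theorem \ref{first}, and use Corollary \ref{log} for the upper estimate of $\cz_\alpha$.
\end{proof}

\begin{Remark}
A submultiplicative weight satisfies $\phi_{l+1}\le\phi_1\phi_l$, and $(C\phi)^\sharp=C^2\phi^\sharp$. So, for $\alpha=0$, Theorems \ref{omega} and \ref{first} show that our space has $Sz(X,2^{-l})\asymp2^l\phi_l$ and $Cz(X,2^{-l})\asymp2^l\phi^\sharp_l$. In view of Remark \ref{allweights}, Theorem \ref{omega} is optimal for every Szlenk function of a space of index $\omega$. For $\phi_j=(j+1)^p$, the inequalities $\phi_{\lfloor l/2\rfloor}h_{\lfloor l/2\rfloor}\le\phi_l^\sharp\le\phi_lh_l$ give
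$$\phi^\sharp_l\asymp l^{2p}\ \ (0<p<1),\qquad\phi^\sharp_l\asymp\frac{l^2}{\log l}\ \ (p=1),\qquad\phi^\sharp_l\asymp l^{p+1}\ \ (p>1).$$
Inequality (\ref{GKL}) gives $l^{p+1}$ in all three cases.
\end{Remark}

Finally, we show that Theorem \ref{omega} has no analogue at the higher countable levels. There, (\ref{int}) is optimal for every weight.

\begin{Thm}\label{second}
Let $1\le\alpha<\omega_1$ and let $\phi$ be any weight. There is a separable Banach space $X$ which satisfies, for all $l\ge0$, the estimates (\ref{szbounds}) and
$$\cz_\alpha(X,2^{-l})\ge2^l\sum_{j\le l}\phi_j,\qquad\cz_\alpha(X,2^{7-l})\le6\cdot2^l\sum_{j\le l}\phi_j.$$
\end{Thm}

\begin{proof}
Let $(j_p)_{p\ge1}$ be the non-decreasing sequence in which each $j\ge0$ occurs $\lceil2^j\phi_j\rceil$ times. Let $T'$ be the set of $t\in T$ such that $|t|\le m(t|1)$ and $j(t|p)=j_p$ for all $p\le|t|$. Put
$$A=\Big\{y\in P:\ |y|\le\sum_{p\le|t|}2^{-j_p}e_{t|p}\ \text{for some }t\in T'\Big\}.$$
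We add to $A$ a set modelled on the Schreier family. Since $\alpha$ is countable, $P$ is metrizable and $T$ is the union of an increasing sequence of finite sets $S_n$. Let $(U_n)$ be a decreasing sequence of closed symmetric neighborhoods of $0$ in $P$ with intersection $\{0\}$. Define
$$R_n=P_{S_n}\cap U_n,\qquad R=\bigcup_tB_t\cup\bigcup_nR_n,\qquad Q=\overline{\rm conv}(A\cup R),\qquad X=X_Q.$$
Lemma \ref{lower}, applied to the terms $j_p\le l$, gives both lower estimates. The upper estimate for $\cz_\alpha$ follows from the one for $\sz_\alpha$ and (\ref{int}). So we fix $l$, put $\eps=2^{-l}$ and $N=2^l\phi_l$, and prove that $\sz_\alpha(X,18\eps)\le5N$, which is enough.

\emph{Flat sets.} For $y\in P_{S_n}$, the set $y+2R_n$ contains a relative neighborhood of $y$ in $P_{S_n}$. By compactness, $\sigma(P_S)\le4$ for every finite $S$. Consider the compact sets
$$F(M)=\Big\{y\in P:\ \sup_t\|y_t\|\le\eps,\ \sum_t\|y_t\|\le M\Big\},$$
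which are empty for $M<0$. If $y\in F(M)\setminus F(M-\eps)$, there is a finite $S$ with $\sum_{t\in S}\|y_t\|>M-\eps$. This inequality persists near $y$. So, near $y$, the set $F(M)$ is contained in $\eps P_S+\eps Q$, whose $\sigma$-measure is at most $6\eps$. Thus $[\sigma]'_{7\eps}(F(M))\subset F(M-\eps)$. Since $\alpha\ge1$, we deduce that
\begin{equation}\label{flat}
\sigma_\alpha(F(M))\le7\eps\qquad\text{for all }M.
\end{equation}

Call the restrictions of an element of $A$ to $\{t:j(t)<l\}$ and to $\{t:j(t)\ge l\}$ its \emph{head} and its \emph{tail}. Both belong to $A$. Let $K_1$ be the closed convex hull of the heads, $A_2$ the closure of the set of tails, and $K_2=\wsconv(A_2\cup R)$. Then $Q\subset K_1+K_2$.

\emph{The tails.} Every non-zero point of $P$ has a neighborhood meeting only finitely many of the sets $B_t$ and $R_n$. So $R$ is compact, and $[\sigma_\alpha]'_{8\eps}(R)\subset\{0\}$ by (\ref{PS}). Also $A_2\cap\{y:y_t\ne0\}\subset F(m(t|1))$ for each $t$, so $[\sigma_\alpha]'_{8\eps}(A_2)\subset\{0\}$ by (\ref{flat}). It follows that $V_{\sigma_\alpha}(A_2\cup R,8\eps)\le2$. By Corollary \ref{count},
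\begin{equation}\label{K2}
[\sigma_\alpha]^n_{10\eps}(K_2)=\emptyset\qquad\text{for }n>N.
\end{equation}

\emph{The heads.} For $y\in K_1$, let $E(y)=\{t:\|y_t\|>\eps\}$ and $\rho(y)=\#E(y)$. The function $\rho$ is lower semicontinuous. We claim that $\rho\le4N$. It suffices to check this for a convex combination $y=\sum_q\lambda_qy^q$ of heads, where $y^q$ is associated with $t_q\in T'$. Let $\mu(t)=\sum_{q:\,t\le t_q}\lambda_q$. Then $\mu$ is non-increasing along segments, $\|y_t\|\le2^{-j(t)}\mu(t)$, and
$$\rho(y)=\sum_q\lambda_q\sum_{t\in E(y),\ t\le t_q}\frac1{\mu(t)}.$$
Fix $q$ for which the inner sum is not empty. Let $t$ be the last node occurring in it, and put $j=j(t)<l$. This sum has at most $|t|\le\sum_{i\le j}\lceil2^i\phi_i\rceil\le2^{j+2}\phi_l$ terms, and each term is at most $1/\mu(t)<2^{l-j}$. The claim follows.

Now let $y\in K_1$ be arbitrary. If $y'\in K_1$ is close enough to $y$ and $\rho(y')\le\rho(y)$, then $E(y')=E(y)$. Hence $y'\in P_{E(y)}+F(M)$, where $M=\#\{p:j_p<l\}$. By (\ref{PS}), (\ref{flat}) and Lemma \ref{rank},
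\begin{equation}\label{K1}
[\sigma_\alpha]^n_{8\eps}(K_1)=\emptyset\qquad\text{for }n>4N.
\end{equation}
From (\ref{K2}), (\ref{K1}) and Lemma \ref{basic}(e), we get $[\sigma_\alpha]^n_{18\eps}(Q)=\emptyset$ for $n>5N$. An application of (\ref{sandwich}) ends the proof.
\end{proof}

\begin{Remark}
These examples also limit the moduli in the renorming theorems of \cite{GKL} and \cite{LPR}. Let $B\supset B_{X^*}$ be the unit ball of an equivalent dual norm such that $[\sigma]^{\omega^\alpha}_\eps(B)\subset(1-\delta)B$, where $\sigma$ is computed in the original norm. For $0\le r\le1$, Lemma \ref{basic}(d) gives $[\sigma]^{\omega^\alpha}_\eps(rB)+(1-r)B\subset(1-\delta)B$. So $[\sigma]^{\omega^\alpha}_\eps(rB)$ is contained in $(r-\delta)B$ if $r\ge\delta$, and is empty otherwise. By Theorem \ref{main}(ii), $\delta\,\cz_\alpha(X,2\eps)\le1$. For the spaces of Corollary \ref{example}, a modulus of order $1/\sz_\alpha(X,\eps)$ is therefore out of reach, even if a different $2$-equivalent norm is allowed for each $\eps$.
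\end{Remark}

\begin{Remark}
For uncountable $\alpha$, our examples show that (\ref{int}) is optimal for the submultiplicative weights with $\sum_j1/\phi_j<\infty$. We have not determined the best bound for the other weights at these levels. We have not decided either whether the spaces of Corollary \ref{example} can be chosen reflexive.
\end{Remark}

\end{document}
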